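\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Base}{\mathbf{L}^{\!\Lambda}{\wedge}\Zero\One}
\newcommand{\Pt}{\Base\mathrm{Pt}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\srt}[1]{\mathsf{#1}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Standard R-Models for the Lambek Calculus]{The Lambek Calculus with Intersection and Constants over Standard Relational Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

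\begin{abstract}
In relational models (R-models) the standard values of the constants zero and unit are the empty and the diagonal relation. Kuznetsov (2023) proved weak completeness of the Lambek calculus with intersection and constants for a non-standard interpretation, and left the axiomatisation of the standard one open. We show that three more axioms and one rule with an eigenvariable give strong completeness for the standard interpretation. The eigenvariable is unavoidable: no calculus of schematic rules with boundedly many metavariables axiomatises the valid sequents. Without constants, no such calculus of sound rules is strongly complete. With the unit, no finite calculus of sound schematic rules is weakly complete, even if intersection is absent. We also confirm Kuznetsov's undecidability conjecture. Validity is $\Sigma^0_1$-complete already for one division and the unit, and for one division, intersection and zero.
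\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Lambek calculus}~\cite{Lam58,Lam61} is the logic of an associative multiplication and its two residuals, the divisions $\BS$ and $\SL$. In its \emph{relational semantics}, formulae denote binary relations on a set $W$, multiplication is composition, and a sequent asserts an inclusion. This article concerns the calculus which allows empty antecedents, and \emph{square} R-models, in which all relations on $W$ are available. Andr\'eka and Mikul\'as~\cite{AM94} proved that this calculus is \emph{strongly} complete for these models, that is, complete for entailment from hypotheses.

Three further symbols have an evident meaning on relations: $\wedge$ is intersection, $\Zero$ is the empty relation, and $\One$ is the diagonal. We call this interpretation \emph{standard}. Adding the usual rules for the three symbols gives a calculus denoted by $\Base$.

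For the fragment without constants, Mikul\'as~\cite{Mik15a,Mik15b} proved \emph{weak} completeness, that is, completeness without hypotheses. He also proposed a series of candidate counterexamples to strong completeness, and Kuznetsov~\cite{Kuz23} confirmed the first of them. Each of the constants destroys even weak completeness; see~\cite{AM11,Bus06} for $\One$ and~\cite{Kuz23} for $\Zero$. The main theorem of~\cite{Kuz23} recovers weak completeness of $\Base$ by changing the semantics: the constants become the least element and the unit of a chosen family of relations. That article asks whether the standard interpretation can be axiomatised, and conjectures that its theory is undecidable.

We answer the question and prove the conjecture. A finite extension of $\Base$ turns out to be strongly complete for the standard interpretation. One of its rules has an eigenvariable, and one would prefer a calculus without such side conditions. We prove that there is none, even if infinitely many rules are allowed, as long as the number of metavariables in a rule is bounded. The same construction shows that the failure of strong completeness without constants cannot be repaired by finitely many sound schematic rules.

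Let us relate these results to earlier work. Rules with fresh variables go back to Gabbay~\cite{Gab81}. They were used for modal and arrow logics by Venema~\cite{Ven93} and Mikul\'as~\cite{Mik95}, and representation by means of points is classical for relation algebras~\cite{Mad91}. Those settings have Boolean negation, which is absent here.

Representable relation algebras have no finite axiomatisation (Monk~\cite{Mon64}), and none with finitely many variables (J\'onsson~\cite{Jon91}). Non-finite axiomatisability is also known for reducts containing composition, intersection and converse~\cite{HoM00}, for ordered monoids of relations~\cite{Hir05}, and for semilattice-ordered ones~\cite{HiM07}. Such results do not transfer automatically to our signatures, which lack converse and contain divisions. Indeed, with composition, divisions and intersection alone, the valid sequents \emph{are} finitely axiomatisable. We do use two methods from that literature: forcing the colour of an edge by two triangles, as in rainbow constructions~\cite{HH02,HoM00}, and Monk's algebras in their Ramsey-theoretic form~\cite{HH02}.

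Undecidability of relational validity is known in the presence of complement; see~\cite{Nak19} for a small signature. For language models it is known with division, intersection and unit~\cite{KKS22}. Undecidability of representability~\cite{HJ12,HJS24} is a different problem, but our encoding of groups resembles the three-sorted encoding used there.

The article is organised as follows.
\begin{itemize}
\item Section~\ref{S:calculus} fixes the syntax, the semantics and the notion of a schematic rule.
\item Section~\ref{S:strong} proves strong completeness for the standard interpretation (Theorem~\ref{Th:strong}), also in the presence of join and Kleene star.
\item Section~\ref{S:rules} shows that schematic rules do not suffice (Theorem~\ref{Th:width}).
\item Section~\ref{S:unit} shows that, with the unit, finitely many sound schematic rules do not suffice even without intersection (Theorem~\ref{Th:unit}).
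\item Section~\ref{S:undec} proves $\Sigma^0_1$-completeness for each of the constants (Theorem~\ref{Th:undec}).
\end{itemize}
One extension of the Lambek calculus is not covered by the negative results, namely the extension by $\Zero$ alone. We return to it in the concluding remarks.

\section{The Calculus and Its Standard R-Models}\label{S:calculus}

Formulae are built from countably many variables and the constants $\Zero,\One$ by means of $\cdot,\BS,\SL,\wedge$. A \emph{language} is a subset of these six symbols. We often write products by juxtaposition, and we abbreviate $\Zero\SL\Zero$ as $\top$. A sequent has the form $\Pi\to B$, where $\Pi$ is a finite, possibly empty, sequence of formulae. The calculus $\Base$ has the axioms $A\to A$, \ ${\to\One}$ \ and $\Gamma,\Zero,\Delta\to C$, and the following rules:
\begin{gather*}
\frac{\Pi\to A\quad\Gamma,A,\Delta\to C}{\Gamma,\Pi,\Delta\to C}\qquad
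\frac{\Gamma,A,B,\Delta\to C}{\Gamma,A\cdot B,\Delta\to C}\qquad
\frac{\Pi\to A\quad\Delta\to B}{\Pi,\Delta\to A\cdot B}\\[3pt]
\frac{\Pi\to A\quad\Gamma,B,\Delta\to C}{\Gamma,\Pi,A\BS B,\Delta\to C}\qquad
\frac{A,\Pi\to B}{\Pi\to A\BS B}\qquad
\frac{\Gamma,\Delta\to C}{\Gamma,\One,\Delta\to C}\\[3pt]
\frac{\Pi\to A\quad\Gamma,B,\Delta\to C}{\Gamma,B\SL A,\Pi,\Delta\to C}\qquad
\frac{\Pi,A\to B}{\Pi\to B\SL A}\\[3pt]
\frac{\Gamma,A_i,\Delta\to C}{\Gamma,A_1\wedge A_2,\Delta\to C}\ (i=1,2)\qquad
\frac{\Pi\to A\quad\Pi\to B}{\Pi\to A\wedge B}
\end{gather*}

\begin{defi}
A \emph{standard model} is a non-empty set $W$ with a map $v$ from formulae to binary relations on $W$ such that $v(\Zero)=\varnothing$, \ $v(\One)=\delta=\{(x,x)\mid x\in W\}$, \ $v(A\wedge B)=v(A)\cap v(B)$, and
\begin{align*}
v(A\cdot B)&=\{(x,z)\mid\exists y\,((x,y)\in v(A)\text{ and }(y,z)\in v(B))\},\\
v(A\BS B)&=\{(y,z)\mid\forall x\,((x,y)\in v(A)\Rightarrow(x,z)\in v(B))\},\\
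v(B\SL A)&=\{(x,y)\mid\forall z\,((y,z)\in v(A)\Rightarrow(x,z)\in v(B))\}.
\end{align*}
A sequent $A_1,\dots,A_n\to B$ is \emph{true} if $v(A_1\cdots A_n)\subseteq v(B)$, the empty product being $\One$. It is \emph{valid} if it is true in all standard models. We write $\Hc\vDash\Pi\to B$ if $\Pi\to B$ is true in every standard model in which all sequents of $\Hc$ are true.
\end{defi}

When a model is fixed, we identify a formula with its value. For a relation $R$ we put $R(x)=\{y\mid(x,y)\in R\}$ and $\dom R=\{x\mid R(x)\ne\varnothing\}$. Note that $\top=W\times W$ and $\Zero\SL R=W\times(W\setminus\dom R)$.

A calculus is \emph{weakly complete} if it derives all valid sequents of its language. It is \emph{strongly complete} if $\Hc\vDash\Pi\to B$ implies derivability of $\Pi\to B$ with the sequents of $\Hc$ as extra axioms.

\begin{defi}
A \emph{schematic rule} consists of finitely many premises (possibly none) and a conclusion, written with metavariables for formulae and for sequences of formulae, with no side conditions. Its \emph{width} is the number of its metavariables. It is \emph{sound} if each of its instances preserves truth in each standard model.
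\end{defi}

All axioms and rules of $\Base$ are sound schematic rules.

By an \emph{algebra} we mean a structure with operations $\cdot,\BS,\SL,\wedge,0,1$. It is \emph{representable} if it embeds into the algebra of all relations on a non-empty set, with the operations above. A schematic rule \emph{holds} in an algebra if it preserves truth whenever its metavariables, of either kind, are assigned elements of the algebra. Sound rules hold in representable algebras. If an algebra is a monoid and all rules of a calculus hold in it, then derivations preserve truth under any valuation in this algebra. This is how we shall prove non-derivability.

\section{Strong Completeness}\label{S:strong}

Put $\id{A}=\top\cdot A\cdot\top$ and $\pi(p)=p\wedge(\One\SL(\top\cdot p))$. In a standard model, $\id A$ is $\varnothing$ if $A$ is empty, and $W\times W$ otherwise. If $p$ is a single loop $\{(w,w)\}$, then $\pi(p)$ is the same loop.

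The calculus $\Pt$ extends $\Base$ by the axioms
\begin{gather}
\One\wedge A\to(\One\wedge A)\cdot(\One\wedge A),\tag{A1}\\
A\to A\cdot\top\cdot A,\tag{A2}\\
\Zero\SL(\Zero\SL\id A)\to\id A,\tag{A3}
\end{gather}
and the \emph{point rule}
\[
\frac{\Gamma,\pi(p),\Delta\to C}{\Gamma,\Delta\to C}\ \mathrm{Pt},
\]
where the variable $p$ occurs neither in the conclusion nor in the hypotheses. Axiom (A1) is the contraction law observed in~\cite{AM11}.

\begin{thm}\label{Th:strong}
Let $\Hc$ be a set of sequents in which infinitely many variables do not occur. A sequent $\Pi\to B$ is derivable from $\Hc$ in $\Pt$ if and only if $\Hc\vDash\Pi\to B$.
\end{thm}

The assumption only supplies eigenvariables. Every finite $\Hc$ satisfies it, and every $\Hc$ does after a renaming of variables.

Let $\Lf$ be the algebra of formulae modulo interderivability from $\Hc$ in $\Pt$. It is a countable residuated monoid with meets, a least element $0$ and a greatest element $\top$. We call the classes of the formulae $\pi(p)$ \emph{points} and denote them by $i,j,k$. For $a\in\Lf$ put
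\[
a_{ij}=\id{i\,a\,j},\qquad J=\{c\in\Lf\mid\id c=c\}.
\]
The next lemma says that the elements of $\Lf$ behave as matrices with entries in $J$.

\begin{lem}\label{Lm:matrix}
Under the order of $\Lf$, the set $J$ is a Boolean algebra whose meet is $\wedge$. Write $\Rightarrow$ for its implication. The following hold, with suprema and infima taken in $J$:
\begin{enumerate}
\item\label{It:order} $a_{ij}\le\id i\wedge\id j$; moreover, $a\le b$ if and only if $a_{ij}\le b_{ij}$ for all $i,j$;
\item\label{It:const} $0_{ij}=0$, \ $1_{ii}=\id i$, \ $1_{ij}=1_{ji}$;
\item\label{It:meet} $(a\wedge b)_{ij}=a_{ij}\wedge b_{ij}$;
\item\label{It:prod} $(ab)_{ik}=\sup_j\,(a_{ij}\wedge b_{jk})$;
\item\label{It:div} $(a\BS b)_{jk}$ is the infimum of $\id j$, $\id k$ and all $a_{ij}\Rightarrow b_{ik}$, and $(b\SL a)_{ij}$ is the infimum of $\id i$, $\id j$ and all $a_{jk}\Rightarrow b_{ik}$.
\end{enumerate}
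\end{lem}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{Th:strong}]
For soundness we show by induction that a sequent derived from $\Hc$ is true in all models of $\Hc$. The new axioms are clearly valid. For Pt, take a model of $\Hc$, a pair $(x,w)$ in the product of $\Gamma$, and a pair $(w,z)$ in the product of $\Delta$. Redefine $p$ as $\{(w,w)\}$. This does not affect $\Hc$, $\Gamma$, $\Delta$ or $C$, so the premise gives $(x,z)\in C$.

For completeness, suppose that $\Pi\to B$ is not derivable. Let $a$ be the class of the product of $\Pi$, and $b$ the class of $B$. By~\eqref{It:order} there are points $i_0,j_0$ with $a_{i_0j_0}\not\le b_{i_0j_0}$.

The Rasiowa--Sikorski lemma~\cite{RS50} states that every non-zero element of a Boolean algebra lies in an ultrafilter preserving any given countable family of existing suprema and infima. Hence $J$ has an ultrafilter $\mathcal F$ which contains $a_{i_0j_0}$, omits $b_{i_0j_0}$, and preserves all the suprema and infima in \eqref{It:prod} and~\eqref{It:div}.

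Let $W_0=\{i\mid\id i\in\mathcal F\}$. By~\eqref{It:order}, $c_{ij}\in\mathcal F$ implies $i,j\in W_0$; in particular, $W_0\neq\varnothing$. Write $i\sim j$ if $1_{ij}\in\mathcal F$. By \eqref{It:const} and~\eqref{It:prod}, this is an equivalence relation on $W_0$. Since $1\cdot c\cdot 1=c$, property~\eqref{It:prod} also shows that the condition $c_{ij}\in\mathcal F$ depends only on the classes $[i]$ and $[j]$. Put
\[
W=W_0/{\sim},\qquad v(C)=\{([i],[j])\mid c_{ij}\in\mathcal F\},\quad\text{where $c$ is the class of $C$}.
\]
Then $v(\Zero)=\varnothing$ and $v(\One)=\delta$. Properties \eqref{It:meet}--\eqref{It:div} become the remaining clauses in the definition of a standard model. By~\eqref{It:order}, every sequent derivable from $\Hc$ is true in this model, and so are the members of $\Hc$. The pair $([i_0],[j_0])$ refutes $\Pi\to B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:matrix}]
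If $i$ is the class of $\pi(p)$, then $i\top i\le(1\SL(\top p))\top p\le 1$. Axiom (A2) gives $i\le1$, and then (A1) gives $ii=i$. The point rule, applied with a fresh variable, yields \emph{density}:
\[
\text{if $a\,i\,b\le c$ for all points $i$, then $ab\le c$.}
\]

The set $J$ contains $0$ and all elements $\id a$, and it is closed under $\wedge$. For $c,d\in J$, axiom (A2) gives
\[
cd\le c\wedge d\le(c\wedge d)\top(c\wedge d)\le c\top d=cd.
\]
So product and meet coincide on $J$. For $c\in J$ we have $\top(0\SL c)\top c=\top(0\SL c)c=0$, whence $0\SL c\in J$. Thus $J$ is a meet-semilattice with pseudocomplements $0\SL c$, and by (A3) each element equals its double pseudocomplement. Such a semilattice is a Boolean algebra~\cite{Fri62}.

We shall use two facts. First, $i\top i\le1$ and $j\top j\le 1$ give
\begin{equation}\label{Eq:out}
i\,a_{ij}\,j\le a.\tag{$*$}
\end{equation}
Second,
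\begin{equation}\label{Eq:in}
\text{if $c\in J$, \ $c\le\id i\wedge\id j$ and $icj\le a$, then $c\le a_{ij}$.}\tag{$**$}
\end{equation}
Indeed, $c=\id i\,c\,\id j=\id{icj}=\id{i\,(icj)\,j}\le a_{ij}$.

\smallskip
\emph{Order.} The first claim and the ``only if'' direction are immediate. If $a_{ij}\le b_{ij}$ for all $i,j$, then $iaj=i(iaj)j\le i\,a_{ij}\,j\le i\,b_{ij}\,j\le b$ by~\eqref{Eq:out}. Applying density twice gives $a\le b$.

\smallskip
\emph{Constants.} Only the last equality needs an argument. By (A1) we have $ij\le i\wedge j\le(i\wedge j)(i\wedge j)\le ji$, and symmetrically.

\smallskip
\emph{Intersection.} The inequality $\le$ is clear. For $c=a_{ij}\wedge b_{ij}$, \eqref{Eq:out} gives $icj\le a\wedge b$, and \eqref{Eq:in} gives $c\le(a\wedge b)_{ij}$.

\smallskip
\emph{Multiplication.} We have $a_{ij}\wedge b_{jk}=a_{ij}b_{jk}=\id{ia\,(j\top j)\,bk}\le(ab)_{ik}$. Let $c$ be any upper bound of these elements. Then $\top ia\,j\,bk\top\le a_{ij}b_{jk}\le c$ for every $j$, and density gives $(ab)_{ik}\le c$.

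\smallskip
\emph{Division.} By the previous case, $a_{ij}\wedge(a\BS b)_{jk}\le b_{ik}$, so $(a\BS b)_{jk}$ is a lower bound. Let $c\in J$ be any lower bound. For every $i$,
\[
i\,a\,j\,c\,k=i\,(iaj)\,c\,k\le i\,(a_{ij}\,c)\,k\le i\,b_{ik}\,k\le b.
\]
By density $a\,jck\le b$, that is, $jck\le a\BS b$. Now \eqref{Eq:in} gives $c\le(a\BS b)_{jk}$. All the facts used are left-right symmetric, so the same argument works for $\SL$.
\end{proof}

The proof extends to the language of infinitary action logic~\cite{BP08}. Add $A\vee B$, interpreted as union, and $A^*$, interpreted as reflexive-transitive closure. Their rules are as follows, where $A^n$ is a sequence of $n\ge0$ copies of $A$:
\begin{gather*}
\frac{\Gamma,A_1,\Delta\to C\quad\Gamma,A_2,\Delta\to C}{\Gamma,A_1\vee A_2,\Delta\to C}\qquad
\frac{\Pi\to A_i}{\Pi\to A_1\vee A_2}\\[3pt]
\frac{(\Gamma,A^n,\Delta\to C)_{n=0}^\infty}{\Gamma,A^*,\Delta\to C}\qquad
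\frac{\Pi_1\to A\ \ \dots\ \ \Pi_n\to A}{\Pi_1,\dots,\Pi_n\to A^*}
\end{gather*}

\begin{thm}
Theorem~\ref{Th:strong} remains true when $\vee$, ${}^*$ and these rules are added.
\end{thm}

\begin{proof}
The new rules are sound. They make $(a\vee b)_{ij}$ the supremum of $a_{ij}$ and $b_{ij}$, and $(a^*)_{ij}$ the supremum of all $(a^n)_{ij}$. This holds in $\Lf$, and therefore in $J$. Let $\mathcal F$ preserve these countably many suprema as well.
\end{proof}

In particular, this covers the iterative divisions $A^*\BS B$ and $B\SL A^*$ of~\cite{Kuz23}.

\section{Schematic Rules Do Not Suffice}\label{S:rules}

We now show that the side condition in Pt is essential.

\begin{thm}\label{Th:width}
Let $\mathcal C$ be a set of schematic rules of bounded width, in a language containing $\cdot,\BS,\SL,\wedge$.
\begin{enumerate}
\item If the rules of $\mathcal C$ are sound, then $\mathcal C$ is not strongly complete, even for a single hypothesis.
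\item If the rules of $\mathcal C$ are sound and the language contains $\Zero$ or $\One$, then $\mathcal C$ is not weakly complete.
\item If the language contains both constants, then the theorems of $\mathcal C$ are not exactly the valid sequents, whether or not its rules are sound.
\end{enumerate}
\end{thm}

The theorem rests on the following lemma.

\begin{lem}\label{Lm:key}
For every $k$ there are an algebra $\Af$ and formulae $F,G,H$ in the language $\{\cdot,\BS,\SL,\wedge\}$ such that:
\begin{enumerate}
\item every subalgebra of $\Af$ with at most $k$ generators is representable;
\item in every standard model, if $(x,y)\in F$ and $(y,x)\in G$, then $(x,y)\in H$;
\item under some valuation in $\Af$ we have $F\ne0$, \ $G=\top$ and $H=0$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Th:width}]
Let $k\ge3$ bound the width, and apply Lemma~\ref{Lm:key}. Then $\Af$ is a monoid, and all sound rules of $\mathcal C$ hold in it. The subalgebra generated by the value of $F$ is representable, so $\top F\top=\top$ and $1\wedge F\top\ne0$ in $\Af$.

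(1) Let $o$ be a new variable. Then
\[
{\to o\cdot F\cdot(G\SL o)}\quad\vDash\quad{\to o\cdot H\cdot(G\SL o)}.
\]
Indeed, if $(w,x)\in o$, $(x,y)\in F$ and $(y,w)\in G\SL o$, then $(y,x)\in G$, and so $(x,y)\in H$. In $\Af$, give $o$ the value $\top$. The hypothesis becomes $1\le\top$, and the conclusion becomes $1\le0$. So the conclusion is not derivable from the hypothesis.

(2) The sequents
\[
F\wedge(\top\BS(G\SL\top))\to H\qquad\text{and}\qquad\One\wedge(F\cdot G)\to H\cdot G
\]
are valid; for the first, note that its antecedent is empty unless $G=W\times W$. Each of them uses just one constant, and both are false in $\Af$.

(3) We use a standard device for discriminator varieties, cf.~\cite{Bur92}. Suppose that the theorems of $\mathcal C$ are exactly the valid sequents. A rule which has no instance with valid premises is never used, so discard all such rules. We show that the remaining rules are sound, which contradicts~(2).

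Take such a rule and regard its metavariables as variables $p_1,\dots,p_m$. Multiplying out antecedents, write its premises as $A_l\to B_l$. Let $p_i\mapsto D_i$ be a substitution making all premises valid. Put
\[
\theta=\One\wedge\Bigl(\bigl(\top\cdot(\One\wedge\textstyle\bigwedge_l(A_l\BS B_l))\bigr)\SL\top\Bigr),\qquad
E_i=(\theta\BS p_i)\wedge\bigl((\One\wedge(\Zero\SL\theta))\BS D_i\bigr).
\]
In a model where all premises are true, $\theta=\delta$ and $E_i=p_i$ for all $i$. In any other model, $\theta=\varnothing$ and $E_i=D_i$ for all $i$. Hence the instance $p_i\mapsto E_i$ has valid premises. They are derivable, so its conclusion is derivable and therefore valid. Thus the conclusion of the rule is true in every model where its premises are.
\end{proof}

To prove Lemma~\ref{Lm:key} we recall complex algebras; see~\cite{HH02}. An \emph{atom structure} is a set of \emph{atoms} with a subset of \emph{identity atoms} and a ternary relation $\Tr$. Its \emph{complex algebra} consists of all sets of atoms. Meet is intersection, $0$ is $\varnothing$, $1$ is the set of identity atoms, and
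\[
P\cdot Q=\{\zeta\mid\Tr(\xi,\eta,\zeta)\text{ for some }\xi\in P,\ \eta\in Q\}.
\]
The divisions $P\BS Q$ and $Q\SL P$ are the largest sets $R$ with $PR\subseteq Q$ and $RP\subseteq Q$, respectively.

A \emph{realisation} is a map $\lambda$ from $W\times W$ onto the set of atoms such that:
\begin{itemize}
\item $\lambda(x,y)$ is an identity atom if and only if $x=y$;
\item $\Tr(\lambda(x,y),\lambda(y,z),\lambda(x,z))$ for all $x,y,z$;
\item if $\Tr(\xi,\eta,\zeta)$, and two of $x,y,z$ are given which satisfy the relevant one of the equations $\lambda(x,y)=\xi$, $\lambda(y,z)=\eta$, $\lambda(x,z)=\zeta$, then the third can be chosen to satisfy all three.
\end{itemize}
If a realisation exists, then $P\mapsto\lambda^{-1}(P)$ shows that the complex algebra is representable. For each of $\cdot,\BS,\SL$, the second clause gives one inclusion and the third clause gives the other.

Our atom structures come from edge-coloured complete graphs. Fix finite sets $D\subseteq I$. Each vertex has one of nine sorts: the \emph{base} sorts $\srt X,\srt Y$, the \emph{fan} sorts $\srt S,\srt T,\srt Z$, and the \emph{auxiliary} sorts $\srt E_0,\dots,\srt E_3$. The colours available on an undirected edge depend on the sorts of its ends:
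\begin{center}
\begin{tabular}{l|l|l}
sorts of the ends & solid colours & other colours\\\hline
$\srt X,\srt Z$ & $\gamma_i$ ($i\in I$) & $\omega_1,\omega_2,\omega_3$\\
any other base and fan sorts & one & $\omega_1,\omega_2,\omega_3$\\
$\srt X,\srt Y$ & one & blank\\
auxiliary and non-auxiliary & one & blank\\
$\srt S,\srt Z$ & none & $\alpha_i$ ($i\in I$), $\alpha_{\srt X},\alpha_{\srt Y}$\\
$\srt Z,\srt T$ & none & $\beta,\beta_{\srt X},\beta_{\srt Y}$\\
$\srt S,\srt T$ & none & $\rho_i$ ($i\in I$)\\
all remaining pairs & none & blank
\end{tabular}
\end{center}
Two vertices are \emph{adjacent} if their edge is solid. In the conditions and in the constructions on graphs below, $x,y,s,t,z$ have sorts $\srt X,\srt Y,\srt S,\srt T,\srt Z$. Such a graph is a \emph{network} if:
\begin{enumerate}
\item[(N1)] a base vertex and a fan vertex adjacent to a common vertex of sort $\srt E_0$ are not adjacent, and if they are adjacent to a common vertex of sort $\srt E_l$, $l\ge1$, then their edge is not $\omega_l$;
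\item[(N2)] if $z$ is adjacent to $x$ and $y$, then $x$ and $y$ are adjacent;
\item[(N3)] if $x$ is adjacent to $s$, and $xz$ is $\gamma_i$, then $sz$ is $\alpha_i$ or $\alpha_{\srt X}$; if $y$ is adjacent to $s$ and $z$, then $sz$ is not $\alpha_{\srt X}$;
\item[(N4)] if $x$ is adjacent to $z$ and $t$, then $zt$ is not $\beta_{\srt Y}$; if $y$ is adjacent to $z$ and $t$, then $zt$ is not $\beta_{\srt X}$;
\item[(N5)] there is no triangle whose edges $sz,zt,st$ are $\alpha_i,\beta,\rho_i$ with $i\in D$.
\end{enumerate}

An atom is the type of an ordered pair of vertices. It records their sorts, and either the colour of their edge or, for identity atoms, the fact that they coincide. We let $\Tr(\xi,\eta,\zeta)$ hold if some network has vertices $v_1,v_2,v_3$, not necessarily distinct, such that $(v_1,v_2)$, $(v_2,v_3)$, $(v_1,v_3)$ have types $\xi,\eta,\zeta$. Let $\Af(I,D)$ be the complex algebra.

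\begin{lem}\label{Lm:rep}
If $D\ne I$, then $\Af(I,D)$ is representable.
\end{lem}

\begin{proof}
Fix $*\in I\setminus D$. Call a quadruple $x,y,s,t$ \emph{bad} if $x$ and $y$ are adjacent to each other and to both $s$ and $t$, and $st$ is $\rho_i$ with $i\in D$. Let $N$ be a finite network without bad quadruples, let $B\subseteq N$ have at most two vertices, and let $B\cup\{v\}$ be a network extending $B$ by a new vertex. We colour the \emph{free} edges, those between $v$ and $N\setminus B$, so that $N\cup\{v\}$ is again a network without bad quadruples.
\begin{itemize}
\item A free base--fan edge gets $\omega_l$, where $l\in\{1,2,3\}$ is such that $B$ has no vertex of sort $\srt E_l$.
\item A free edge $xy$ is solid if $B$ has a vertex of sort $\srt Z$ adjacent to both ends, and blank otherwise.
\item A free edge $st$ gets $\rho_*$.
\item A free edge $sz$ gets $\alpha_{\srt X}$ if no vertex of sort $\srt Y$ in $B$ is adjacent to both ends. Failing this, it gets $\alpha_{\srt Y}$ if no vertex of sort $\srt X$ in $B$ is adjacent to both ends. Otherwise $B=\{x,y\}$, with both vertices adjacent to both ends, and the edge gets $\alpha_i$, where $xz$ is $\gamma_i$.
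\item A free edge $zt$ gets $\beta_{\srt X}$, $\beta_{\srt Y}$ or $\beta$ in the same three cases.
\item All other free edges are blank.
\end{itemize}

Each of (N1)--(N4) restricts the edge between two vertices which are adjacent to a third one, the \emph{apex}. The two solid edges at the apex never have sorts $\srt X,\srt Y$, so they are not free. If $v$ is the apex, the triangle therefore lies in the network $B\cup\{v\}$. If $v$ is another vertex of the triangle, then the apex is in $B$. In this case either the triangle lies in $B\cup\{v\}$, or the restricted edge is free and has been given a permitted colour.

A triangle violating (N5) must have a free edge, and $st$ is not free. So it has a free edge coloured $\alpha_i$ or $\beta$, whence $B=\{x,y\}$. Then both of its edges at $v$ are free, so $v=z$. By the choice of colours, $x$ and $y$ are adjacent to all of $s,t,z$. By (N2) for $B\cup\{z\}$, they are adjacent to each other. Thus $x,y,s,t$ is a bad quadruple in $N$, a contradiction.

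Finally, suppose that $v$ belongs to a bad quadruple. Solid base--fan edges are not free. So if $v\in\{x,y\}$, then $B=\{s,t\}$ and $xy$ is blank. If $v\in\{s,t\}$, then $B=\{x,y\}$ and $st$ is $\rho_*$. Both cases are impossible.

Start from the empty network and repeat this step, eventually treating every extension of every set of at most two vertices. In the union of the resulting chain, the map sending pairs to their types is a realisation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:key}]
Let $I=\{1,\dots,n\}$ with $n>2^{6k}$, and let $\Af=\Af(I,I)$.

\smallskip
\emph{Small subalgebras.} Each index $i$ occurs in six atoms: $\gamma_i,\alpha_i,\rho_i$, in two directions each. Given $k$ elements of $\Af$, there are therefore indices $i\ne j$ whose transposition fixes all of them. This transposition is an automorphism, so the elements which it fixes form a subalgebra. This subalgebra is the complex algebra on the orbits of atoms, where $\Tr$ holds for three orbits if it holds for some representatives.

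Let $I'$ result from $I$ by merging $i$ and $j$ into one index $*$. Only (N3) and (N5) mention indices. Condition (N3) passes to the orbits unchanged. Condition (N5) passes unchanged for the indices other than $*$, and disappears for $*$, since $\alpha_i,\beta,\rho_j$ is permitted. So the subalgebra is isomorphic to $\Af(I',I'\setminus\{*\})$, and Lemma~\ref{Lm:rep} applies.

\smallskip
\emph{The formulae.} Take variables $a,a',b,b',c_1,\dots,c_n,c',u$ and $m_l,m_l'$ for $l=1,2,3$. Put
\[
M=\bigwedge_l m_lm_l',\qquad
K(A)=\bigwedge_l m_l\cdot\bigl((u\SL u)\wedge m_l'\,A\,m_l\bigr)\cdot m_l'.
\]
The formula $K(A)$ is a substitute for the converse of $A$. In every standard model,
\begin{equation}\label{Eq:conv}
\text{if $(x,y)\in A$ and $(y,x)\in M$, then $(y,x)\in K(A)$.}\tag{$\dagger$}
\end{equation}
Indeed, if $(y,e)\in m_l$ and $(e,x)\in m_l'$, then $(e,e)$ belongs to $m_l'Am_l$ and to $u\SL u$. Such a loop at an intermediate vertex is also what drives Mikul\'as' example~\cite[Remark~5.3]{Mik15b}. Now let
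\begin{align*}
F&=aa'\wedge bb'\wedge\bigwedge_i c_ic', &
G&=(a'\BS M)\wedge(c'\BS M)\wedge(M\SL b)\wedge\bigwedge_i(M\SL c_i),\\
P_i&=K(a)\,c_i\wedge a'K(c'), &
Q_i&=K(c_i)\,b\wedge c'K(b'),
\end{align*}
and $H=a\cdot\bigl(\bigwedge_iP_iQ_i\bigr)\cdot b'$.

Suppose that $(x,y)\in F$ and $(y,x)\in G$. Choose intermediate vertices $s,t,z_i$ for the products $aa'$, $bb'$, $c_ic'$. The conjuncts of $G$ put the pairs $(s,x)$, $(z_i,x)$, $(y,t)$, $(y,z_i)$ into $M$. By~\eqref{Eq:conv}, these pairs belong to $K(a)$, $K(c_i)$, $K(b')$, $K(c')$, respectively. Hence $(s,z_i)\in P_i$ and $(z_i,t)\in Q_i$ for every $i$, and so $(x,y)\in H$.

\smallskip
\emph{The valuation.} Let $a,a',b,b',c'$ be the singletons of the solid atoms $\srt X\to\srt S$, $\srt S\to\srt Y$, $\srt X\to\srt T$, $\srt T\to\srt Y$, $\srt Z\to\srt Y$. Let $c_i$ be the singleton of $\gamma_i\colon\srt X\to\srt Z$, and let $u=1$. Let $m_l$ consist of all solid atoms from non-auxiliary sorts to $\srt E_0$ or $\srt E_l$, and of all atoms from auxiliary sorts to $\srt E_0$. Let $m_l'$ consist of the reversed atoms.

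The value of $F$ contains the solid atom $\srt X\to\srt Y$, so $F\ne0$.

Any pair of vertices can be extended by a new auxiliary vertex adjacent to the non-auxiliary members of the pair. We give the new vertex sort $\srt E_l$ if the pair is an adjacent base--fan pair, and sort $\srt E_0$ otherwise. Hence $m_lm_l'=\top$, and so $M=G=\top$.

Let $A$ be one of $a,b',c_i,c'$. By (N1), the set $1\wedge m_l'Am_l$ contains at most the identity atom of sort $\srt E_l$. By (N1) again, $K(A)$ contains no atom of colour $\omega_l$, for $l=1,2,3$. So all base--fan atoms in $K(A)$ are solid.

The atoms of $P_i$ go from $\srt S$ to $\srt Z$, and (N3) now gives $P_i\subseteq\{\alpha_i\}$. The atoms of $Q_i$ go from $\srt Z$ to $\srt T$, and (N4) gives $Q_i\subseteq\{\beta\}$. By (N5), $P_iQ_i\subseteq\{\rho_j\mid j\ne i\}$. The intersection of these sets over all $i\in I$ is empty, so $H=0$.
\end{proof}

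\section{The Unit without Intersection}\label{S:unit}

The previous construction uses intersection heavily. In the presence of the unit, finite axiomatisability fails without it as well.

\begin{thm}\label{Th:unit}
In a language containing $\cdot,\BS,\SL,\One$, no finite set of sound schematic rules is weakly complete.
\end{thm}

We begin with the expressive means, some of which are used again in Section~\ref{S:undec}. A \emph{test} is a subset of $\delta$; we identify it with a subset of $W$.

A \emph{reflexive letter} is a formula $p\SL p$. Its value is always reflexive. It can take any preorder as its value: assign this preorder to $p$.

A \emph{test letter} is a formula $\One\SL(p\SL p)$. Its value is always a test. It can take any value $t\subseteq W$ with $|W\setminus t|\ne1$: assign $\delta\cup(W\setminus t)^2$ to $p$. Different letters are built from different variables.

For the moment we allow $\Zero$; it will be eliminated at the end. A \emph{condition} is a requirement of the form $E=\varnothing$, where $E$ is a formula without $\wedge$. For tests $t,t'$, the following statements are conditions:
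\begin{center}
\begin{tabular}{l|l}
statement & $E$\\\hline
$A\ne\varnothing$ & $\Zero\SL(\top A)$\\
$\dom A\subseteq\dom B$ & $(\Zero\SL B)\,A$\\
$t\cup t'=W$ & $(\Zero\SL t)(t'\BS\Zero)$\\
no $x\in t$ has $t'\subseteq A(x)$ & $t\,(A\SL(\top t'))$
\end{tabular}
\end{center}
So is $t\times t'\subseteq A$, since it is equivalent to $(t\top)\BS(A\SL(\top t'))\ne\varnothing$. We express $t\subseteq t_1\cup\dots\cup t_r$ by new test letters $\bar t_j$ and the conditions $t_j\cup\bar t_j=W$ and $t\,\bar t_1\cdots\bar t_r=\varnothing$.

Let $C$ and $S$ be non-empty sets, of \emph{colours} and \emph{shades}. The set of \emph{labels} is $L=\{\varepsilon\}\cup(C\times S)$. A triple of labels is \emph{forbidden} if one of them is $\varepsilon$ and the other two differ, or if none is $\varepsilon$ and all three have the same colour. Let $C_n$ have $n$ elements. By Ramsey's theorem, choose a finite $S_n$ such that every $n$-colouring of the edges of the complete graph on $S_n$ has a monochromatic triangle.

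Take reflexive letters $f,g,f',g'$ and test letters $o,m,u,s,s_0,s_1,t$ and $t_a$ ($a\in L$). Put
\[
R_a=f\,t_a\,g\,u,\qquad I=f's_0\,g'u,\qquad D=f's_1\,g'u.
\]
Let $\Phi_n$ be the following finite system of conditions, for $C=C_n$ and $S=S_n$:
\begin{enumerate}
\item[(C1)] $m\ne\varnothing$; \ $o$ is contained in $u$, in $s_0$ and in each $t_a$; \ $m$ is contained in $u$ and in $s_1$;
\item[(C2)] $m\times m\subseteq f\,t\,g$ and $t\subseteq\bigcup_at_a$;
\item[(C3)] $o\times m\subseteq f's\,g'$ and $s\subseteq s_0\cup s_1$;
\item[(C4)] $m\subseteq\dom(R_a\,m)$ for each $a$;
\item[(C5)] $m\subseteq\dom\bigl((\One\SL(Im))\,o\,I\,m\bigr)$;
\item[(C6)] for each forbidden $(a,b,c)$, no $x\in o$ has $m\subseteq(IR_aR_bR_cD)(x)$.
\end{enumerate}

\begin{lem}\label{Lm:unsat}
No standard model satisfies $\Phi_n$.
\end{lem}

\begin{proof}
Suppose that a model does. By (C1), $I$ and all $R_a$ have loops at all points of $o$, and $D$ has loops at all points of $m$. By (C1)--(C3), the relations $R_a$ cover $m\times m$, and $I\cup D$ covers $o\times m$.

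We claim that, for a forbidden $(a,b,c)$, the relation $R_aR_bR_c$ has no loop at any $y\in m$. By (C5) there is $x\in o$ with $I(x)\cap m=\{y\}$. Every $y'\in m\setminus\{y\}$ then lies in $D(x)$. Using the loops at $x$, we get $y'\in(IR_aR_bR_cD)(x)$. A loop of $R_aR_bR_c$ at $y$ would put $y$ into this set too, contrary to (C6).

Say that a pair in $m\times m$ has label $a$ if it lies in $R_a$. A loop can only have label $\varepsilon$, because $(a,a,a)$ is forbidden for $a\ne\varepsilon$. If $(y,y')$ has label $a$ and $(y',y)$ has label $b$, then $(a,b,\varepsilon)$ is not forbidden, so $a=b$. Thus each pair has exactly one label, and the labelling is symmetric.

Fix $y\in m$ and, by (C4), choose $y_a\in R_a(y)\cap m$ for each $a\in L$. For $a\ne b$, the label of $(y_a,y_b)$ is not $\varepsilon$. By the choice of $S_n$, three of the $y_a$ form a monochromatic triangle. This is forbidden.
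\end{proof}

Next we construct algebras in which $\Phi_n$ can be satisfied. A \emph{Monk graph} is a set with a symmetric labelling $\mu$ of ordered pairs such that $\mu(x,x)=\varepsilon$ and no triple $(\mu(x,y),\mu(y,z),\mu(z,x))$ is forbidden. It is \emph{strict} if $\varepsilon$ occurs only on loops. Identifying the vertices joined by $\varepsilon$ makes any Monk graph strict.

Consider four sorts $\srt V,\srt O,\srt P,\srt P'$. The first two have one \emph{position} each, and the last two have two. An atom consists of an ordered pair of sorts and a Monk graph on the disjoint union of their positions. It is an identity atom if the sorts coincide and corresponding positions are joined by $\varepsilon$. The relation $\Tr(\xi,\eta,\zeta)$ holds if there is a Monk graph on the positions of three sorts whose restrictions to the first and second, second and third, and first and third sort are $\xi,\eta,\zeta$. Let $\Bf(C,S)$ be the complex algebra.

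\begin{lem}\label{Lm:monk}
If $C$ is countably infinite and $S$ is countable, then $\Bf(C,S)$ is representable. Moreover, the variables of the letters have values in $\Bf(C,S)$ which satisfy (C1)--(C6) in the representation. These values are sets of atoms with first-order definitions independent of $C$ and $S$, with $a$ as a parameter for $t_a$ and $\bar t_a$.
\end{lem}

\begin{proof}
There is a countable strict Monk graph $V$ in which every strict one-vertex extension of a finite subgraph is realised. It is built one vertex at a time. The edges not prescribed by the extension receive pairwise distinct unused colours, so no monochromatic triangle appears.

Let $W$ be the disjoint union of $V$, a copy $O=\{x^o\mid x\in V\}$ of $V$, and two copies $P,P'$ of $V\times V$. Map each pair of elements of $W$ to the atom which records their sorts and the labels between their coordinates. By the extension property of $V$, this is a realisation.

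Interpret the reflexive letters by the preorders
\begin{align*}
f&=\delta\cup\{(x,(x,y)_P)\mid x,y\in V\}, & g&=\delta\cup\{((x,y)_P,y)\mid x,y\in V\},\\
f'&=\delta\cup\{(x^o,(x,y)_{P'})\mid x,y\in V\}, & g'&=\delta\cup\{((x,y)_{P'},y)\mid x,y\in V\}.
\end{align*}
Put $o=O$, \ $m=V$, \ $u=O\cup V$, \ $t=P$, \ $s=P'$, and
\begin{gather*}
t_a=O\cup\{(x,y)_P\mid\mu(x,y)=a\},\\
s_0=O\cup\{(x,y)_{P'}\mid x=y\},\qquad s_1=V\cup\{(x,y)_{P'}\mid x\ne y\}.
\end{gather*}
Interpret the barred letters by the complements. All these relations, and the values of the underlying variables, come from sets of atoms definable as required. For $x\in V$ we have
\begin{gather*}
R_a(x)=\{y\in V\mid\mu(x,y)=a\},\qquad R_a(x^o)=\{x^o\},\\
I(x^o)=\{x^o,x\},\qquad D(x^o)=V\setminus\{x\},\qquad D(x)=\{x\}.
\end{gather*}
Conditions (C1)--(C4) are now immediate, and $x^o$ witnesses (C5) for $x$. Finally,
\[
(IR_aR_bR_cD)(x^o)=(V\setminus\{x\})\cup(R_aR_bR_c)(x).
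\]
This set omits $x$ when $(a,b,c)$ is forbidden, which gives (C6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:unit}]
Let $\mathcal C$ be a finite set of sound schematic rules, and let $\Bf_n=\Bf(C_n,S_n)$. Form the many-sorted first-order structure consisting of $C_n$, $S_n$, the atoms with their sorts and labels, and $\Bf_n$ with the membership relation. Take a countable elementary substructure of a non-principal ultraproduct of these structures.

In this substructure, the set $C$ of colours is infinite. An atom is a tuple of labels of bounded length together with two sorts, so the atoms are those of $\Bf(C,S)$. The operations have first-order definitions in terms of membership and $\Tr$, so the algebra is a subalgebra of $\Bf(C,S)$. It contains the definable sets used in Lemma~\ref{Lm:monk}.

Use the same definitions for a valuation in $\Bf_n$. By Lemma~\ref{Lm:monk} and \L o\'s's theorem, there is an $n$ for which:
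\begin{itemize}
\item $\Bf_n$ is a monoid, and all rules of $\mathcal C$ hold in it;
\item in $\Bf_n$ we have $1\SL\top=0$, and the product of two elements below $1$ is their meet;
\item all letters have their intended values;
\item each formula $E$ of $\Phi_n$, except possibly $t\prod_a\bar t_a$, has the value $0$.
\end{itemize}
The last item is a single first-order statement. Indeed, these formulae have finitely many shapes, independent of $n$, each with at most three labels as parameters. The remaining formula $t\prod_a\bar t_a$ evaluates to the meet of its factors, and this meet is also $0$.

Let $\Theta$ be the product of the formulae $\Zero\SL(\top E)$ over all conditions $E=\varnothing$ of $\Phi_n$. By Lemma~\ref{Lm:unsat}, $\Theta$ is empty in every standard model. In $\Bf_n$ its value is $\top$.

It remains to eliminate $\Zero$. Take a new test letter $r$ and put $Z=r\cdot(\One\SL(\One\SL r))$. In a standard model,
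\[
\One\SL(\One\SL r)=\{(x,x)\mid W\setminus r\subseteq\{x\}\}.
\]
So $Z=\delta$ if $r=W$, and $Z=\varnothing$ otherwise. Let $\Theta'$ result from $\Theta$ by replacing every $\Zero$, including those inside $\top$, with $Z$. The sequent
\[
\Theta'\to Z\cdot\Theta'
\]
uses only $\cdot,\BS,\SL,\One$, and it is true in both cases. In $\Bf_n$, give the variable of $r$ the value $\top$. Then $r=Z=0$, and the sequent becomes $\top\le0$. So this valid sequent is not derivable in $\mathcal C$.
\end{proof}

\section{Undecidability}\label{S:undec}

\begin{thm}\label{Th:undec}
If a language contains $\{\SL,\One\}$ or $\{\SL,\wedge,\Zero\}$, then the set of its valid sequents is $\Sigma^0_1$-complete.
\end{thm}

By symmetry, the same holds with $\BS$ in place of $\SL$. The upper bound follows from Theorem~\ref{Th:strong}. In the reductions below, products occur only in denominators and antecedents. There they are abbreviations: $A\SL(B_1\cdots B_l)$ stands for $(\dots(A\SL B_l)\dots)\SL B_1$, and in an antecedent a product stands for the list of its factors.

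The reduction for the unit uses a global modality for tests.

\begin{lem}\label{Lm:box}
Let $t$ and $B$ be tests. The relation $\bigl(\One\SL((\One\SL B)\,t)\bigr)\,t\,B$ equals $t$ if $t\subseteq B$, and is empty otherwise.
\end{lem}

\begin{proof}
A pair $(y,z)$ lies in $\One\SL B$ if and only if $z\notin B$ or $z=y$. So, for $y\in t$, a pair $(x,y)$ lies in $\One\SL((\One\SL B)\,t)$ if and only if $x=y$ and $t\setminus B\subseteq\{y\}$. The last factor adds the requirement $y\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:undec}]
\emph{The unit.} By the Novikov--Boone theorem there is a finitely presented group $G$ to whose word problem the halting problem is many-one reducible; see~\cite[Ch.~12]{Rot95}. By introducing generators for the prefixes of relators, we may assume the following. The finite set $\Sigma$ of generators has an element $e$ and an involution $a\mapsto\bar a$. All relators are triples $abc$ of generators, and their set is closed under cyclic shifts. The relators include $eee$ and all $a\bar ae$.

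Take reflexive letters $f_a^i$ and test letters $t_i$, for $a\in\Sigma$ and $i\in\mathbb Z_3$. For a relator $abc$ and $i\in\mathbb Z_3$, put
\[
X=f_a^if_b^{i+1}f_c^{i+2},\qquad
B_{abc}^i=(\One\SL(Xt_i))\;t_i\;f_a^i\,t_{i+1}\,f_b^{i+1}\,t_{i+2}\,f_c^{i+2}\,t_i.
\]
In any model, let $F_a^i=f_a^i\cap(t_i\times t_{i+1})$. Since $X$ is reflexive, a pair $(y,z)$ with $z\in t_i$ lies in $\One\SL(Xt_i)$ if and only if $y=z$ and $X(z)\cap t_i=\{z\}$. Hence $B_{abc}^i$ is a test. It consists of those $z\in t_i$ for which
\[
X(z)\cap t_i=\{z\}\qquad\text{and}\qquad(F_a^iF_b^{i+1}F_c^{i+2})(z)=\{z\}.
\]

Let $\Theta$ list the products of Lemma~\ref{Lm:box} for all pairs $t_i$, $B_{abc}^i$. Its value is $t_0\cap t_1\cap t_2$ if all inclusions $t_i\subseteq B_{abc}^i$ hold, and is empty otherwise. Given a word over $\Sigma$, pad it with $e$ to a word $w=a_1\dots a_{3l}$. We claim that the sequent
\[
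\Theta,\ p,\ t_0,\ f^0_{a_1},\ t_1,\ f^1_{a_2},\ t_2,\ \dots,\ f^2_{a_{3l}},\ t_0\ \to\ p,
\]
where $p$ is a new variable, is valid if and only if $w=1$ in $G$.

Let $w=1$, and consider a model in which $\Theta$ is non-empty. For every relator $abc$ and every $i$, the relation $F_a^iF_b^{i+1}F_c^{i+2}$ is the identity on $t_i$. By closure under cyclic shifts, each $F_a^i$ has a two-sided inverse, so it is a bijection from $t_i$ to $t_{i+1}$.

Using the relator $eee$, identify $t_0,t_1,t_2$ so that all $F_e^i$ become the identity. The relators $a\bar ae$ and $ae\bar a$ show that both $F_{\bar a}^{i+1}$ and $F_{\bar a}^{i+2}$ are inverse to $F_a^i$. Hence the bijections do not depend on the superscript, and they define an action of $G$. So the part of the antecedent after $p$ is the identity on $t_0$. Since $\Theta\subseteq\delta$, the sequent is true.

Now let $w\ne1$. Put $W=(G\times\mathbb Z_3)\cup\{*\}$ and
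\begin{gather*}
t_i=(G\times\{i\})\cup\{*\},\qquad p=\{(*,(1,0))\},\\
f_a^i=\delta\cup\{((h,i),(ha,i+1))\mid h\in G\}.
\end{gather*}
Each $f_a^i$ is a preorder, so these are possible values of the letters. An $X$-path from $(h,i)$ which ends in $t_i$ either never moves, or moves three times and ends at $(habc,i)=(h,i)$. The point $*$ is isolated. Hence all inclusions $t_i\subseteq B_{abc}^i$ hold. The pair $(*,(w,0))$ belongs to the antecedent but not to $p$.

\smallskip
\emph{The zero.} It is $\Sigma^0_1$-complete to decide whether two context-free languages without the empty word intersect~\cite{BPS61}. We encode two grammars at once by conjunctions of types, an idea due to Kanazawa~\cite{Kan92}.

Put the grammars into Greibach normal form~\cite{Gre65}, so that all productions have the form $N\Rightarrow aN_1\dots N_l$ with $l\ge0$. Assume that their nonterminals are disjoint, that the start symbols are $S_1$ and $S_2$, and that each terminal occurs in a production. Treat nonterminals as variables. For a terminal $a$, let $B_a$ be the conjunction of the formulae $N\SL(N_1\cdots N_l)$, read as $N$ if $l=0$, over all productions $N\Rightarrow aN_1\dots N_l$ of both grammars. Consider the sequent
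\[
\bigwedge_a\bigl(\Zero\SL(\Zero\SL B_a)\bigr),\ \ \Zero\SL(S_1\wedge S_2)\ \to\ \Zero.
\]
It is true in a model if and only if the following holds: if $\dom B_a=W$ for all $a$, then $\dom(S_1\wedge S_2)=W$.

By induction on derivations, $N\Rightarrow^*a_1\dots a_r$ implies $B_{a_1}\cdots B_{a_r}\subseteq N$ in every model. If the two languages share a word $a_1\dots a_r$, then $B_{a_1}\cdots B_{a_r}\subseteq S_1\wedge S_2$, and the sequent is valid.

If the languages are disjoint, let $W$ be the set of all terminal words, and put $v(N)=\{(x,xw)\mid x\in W,\ N\Rightarrow^*w\}$. Then $(x,xa)\in B_a$ for all $x$ and $a$, while $S_1\wedge S_2$ is empty. So the sequent is false.
\end{proof}

\section*{Concluding Remarks}

The table summarises the situation for the languages containing $\cdot,\BS,\SL$. Its two middle columns say whether a finite set of sound schematic rules can be complete for standard models.
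\begin{center}
\begin{tabular}{l|l|l|l}
added symbols & weakly & strongly & validity\\\hline
none & yes \cite{AM94} & yes \cite{AM94} & decidable\\
$\wedge$ & yes \cite{Mik15a,Mik15b} & no (Thm.~\ref{Th:width}) & decidable\\
$\wedge$ and one or both constants & no (Thm.~\ref{Th:width}) & no & $\Sigma^0_1$-complete\\
$\One$, or $\Zero$ and $\One$ & no (Thm.~\ref{Th:unit}) & no & $\Sigma^0_1$-complete\\
$\Zero$ & open & open & open
\end{tabular}
\end{center}
In the first two rows, decidability follows from completeness and cut elimination. In all rows, semantic entailment coincides with derivability in $\Pt$, where derivations may use the full language.

We have not settled the last row. The proofs of Theorems~\ref{Th:unit} and~\ref{Th:undec} impose several requirements on a single point or pair, by means of tests or of intersection, and we see no way to do this with $\Zero$ alone. We also leave open whether Theorem~\ref{Th:unit} extends to infinite sets of rules of bounded width.

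\end{document}
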